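\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bussproofs,hyperref}
\EnableBpAbbreviations

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\ol}{\overline}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathit{I\Sigma}_{#1}}
\newcommand{\EA}{\mathit{I\Delta}_0+\exp}
\newcommand{\ru}[1]{\ensuremath{(\mathsf{#1})}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Upd}{\mathrm{Upd}}

\title{Cut Elimination in Cyclic Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

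\begin{document}
\maketitle

\section{Introduction}

Cyclic proof systems replace induction rules by cycles in the proof graph. They have been developed for first-order logic with inductive definitions \cite{BS11} and for arithmetic \cite{Sim17,BT17}, and they underlie automated provers such as \textsc{Cyclist} \cite{BGP12}. Their appeal for proof search is that no induction formula has to be invented. This advantage depends on how far cuts can be avoided, since a cut formula has to be invented as well.

Cuts can often be eliminated from non-well-founded proofs \cite{BS11,BDS16}, but the resulting infinite tree need not fold back into a finite graph. For finite cyclic proofs, cut elimination fails in separation logic \cite{KNTU20} and in first-order logic with inductive definitions \cite{OBT21}. In arithmetic, G\"odel's second incompleteness theorem rules out full cut elimination. Beklemishev, Shamkanov and Smirnov end their study of cyclic proofs for fragments of Peano arithmetic by calling for partial cut-elimination techniques \cite{BSS25}.

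In this paper we determine how far cut elimination goes in cyclic arithmetic. We work with the Tait-style calculus of \cite{BSS25}, extended by the substitution rule and by the equation $x+y=y+x$, under a global trace condition.

\bigskip
We show that bounded cuts can be removed from any cyclic proof, and that \emph{every theorem of $\IS1$ has a cyclic proof with no cuts at all} (Theorem~\ref{cutelim}). A cut-free refutation of a Diophantine equation is a finite graph whose nodes are systems of polynomial equations. Its edges are equational steps, substitutions, and distinctions between the cases of zero and successor. This literal form of Fermat's infinite descent turns out to refute exactly the equations that are refutable in $\IS1$.

More generally, every theorem of $\IS{n+1}$ has a cyclic proof with $\Sigma_n$ cuts. The converse holds for $\Pi_{n+3}$ formulas (Theorem~\ref{rank}) and fails for $\Sigma_{n+3}$ formulas. At all levels of complexity there is an exact criterion in the style of Herbrand: a prenex sentence has a cut-free cyclic proof if and only if its Herbrand form is provable by existential induction (Theorem~\ref{herbrand}). Finally, the cut-free proofs can be short. Any proof in $\EA$, with arbitrary cuts, that a Diophantine equation is unsolvable can be made into a cut-free cyclic proof in polynomial time (Theorem~\ref{poly}).

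Three lines of earlier work are closest to ours.
\begin{enumerate}
\item Das \cite{Das20} proved that cyclic proofs consisting of $\Sigma_n$ formulas give the $\Pi_{n+1}$ theorems of $\IS{n+1}$. Leigh and Wehr \cite{LW25} gave a direct proof of the upper bound. The weakest of these systems still uses cuts on arbitrary bounded formulas.
\item The systems $\mathsf S_n$ of \cite{BSS25} prove exactly the theorems of $\IS{n+1}$, and the equational system of Shamkanov \cite{Sha26} corresponds to primitive recursive arithmetic. These systems have a cut or a transitivity rule.
\item Hetzl and Vierling \cite{HV22} characterized clause set cycles by a parameter-free induction rule for existential formulas. Herbrand structures have been extracted from given cyclic proofs in \cite{AEL25,LLM26}.
\end{enumerate}
To our knowledge, the strength of cut-free cyclic proofs in arithmetic has not been determined before.

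Our method is semantic. We prove that cyclic proofs with a given class of cut formulas are sound and complete for semivaluations, in the sense of Sch\"utte \cite{Sch60}, that satisfy a descent principle. The completeness proof uses Das's idea of representing the outer quantifiers of an induction formula by free variables. The model construction resembles those used to prove conservation theorems in \cite{Avi02}. The number-theoretic input is Kaye's theorem on Diophantine induction \cite{Kay90}. Some input of this kind is necessary, since bounded cuts are no longer eliminable once a free function symbol is added to the language.

The paper is organized as follows. Section~\ref{prelim} fixes the calculus. Sections~\ref{semival} and~\ref{complete} introduce semivaluations and prove soundness and completeness. Section~\ref{elim} derives the cut-elimination theorems. Sections~\ref{herb} and~\ref{lengths} deal with Herbrand forms and with lengths of proofs.

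\section{Preliminaries}\label{prelim}

For standard facts about fragments of arithmetic we refer to \cite{HP93}. Terms are built from variables and $0$ by $s$, $+$ and $\cdot$. Formulas are built from \emph{literals} $t=u$ and $t\neq u$ by $\wedge,\vee,\forall,\exists$, and are identified up to renaming of bound variables. The De Morgan dual of $\phi$ is $\ol\phi$. We write $t\leq u$ for $\exists z\,(z+t=u)$, and $t<u$ for $s(t)\leq u$.

A formula is \emph{bounded}, or $\Delta_0$, if it is obtained from literals, formulas $t\leq u$ and their duals by $\wedge$, $\vee$ and bounded quantifiers. We put $\Sigma_0=\Pi_0=\Delta_0$. A $\Sigma_{n+1}$ formula has the form $\exists\vec x\,\phi$ with $\phi\in\Pi_n$ and $\vec x$ possibly empty, and $\Pi_{n+1}$ is the dual class. All these classes are closed under subformulas. A formula is \emph{existential} if it has the form $\exists \vec x\,\theta$ with $\theta$ quantifier-free. Induction schemata allow parameters, and $\PA^-$ is the theory of non-negative parts of discretely ordered rings.

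We use two published results. The first is due to Kaye \cite{Kay90}. The second is the formalized MRDP theorem of Gaifman and Dimitracopoulos \cite{GD82}.

\begin{proposition}\label{kaye}\text{ }
\begin{enumerate}
\item $\PA^-$ together with induction for existential formulas proves $\IS1$.
\item In $\IS1$, every $\Sigma_1$ formula is equivalent to a formula $\exists\vec w\,(p=q)$, where $p$ and $q$ are terms.
\end{enumerate}
\end{proposition}

A \emph{sequent} is a finite set of formulas, read as a disjunction. Since sequents are sets, a principal formula may be retained in the premisses. The initial sequents and rules are
\begin{gather*}
\ru{ax_a}\ \ \Gamma,t=u,t\neq u\qquad \ru{ax_s}\ \ \Gamma,s(t)\neq0\\[1ex]
(\wedge)\ \frac{\Gamma,\phi\quad\Gamma,\psi}{\Gamma,\phi\wedge\psi}\qquad
(\vee)\ \frac{\Gamma,\phi,\psi}{\Gamma,\phi\vee\psi}\qquad
(\forall)\ \frac{\Gamma,\phi(z)}{\Gamma,\forall y\,\phi(y)}\qquad
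(\exists)\ \frac{\Gamma,\phi(t)}{\Gamma,\exists y\,\phi(y)}\\[1ex]
\ru{eq}\ \frac{\Gamma,t\neq u}{\Gamma}\qquad
\ru{rep}\ \frac{\Gamma,t\neq u,\lambda(u)}{\Gamma,t\neq u,\lambda(t)}\qquad
\ru{pred}\ \frac{\Gamma,t\neq u}{\Gamma,s(t)\neq s(u)}\\[1ex]
\ru{case}\ \frac{\Gamma[y\mapsto0]\quad\Gamma[y\mapsto s(y)]}{\Gamma}\qquad
\ru{cut}\ \frac{\Gamma,\phi\quad\Gamma,\ol\phi}{\Gamma}\\[1ex]
\ru{weak}\ \frac{\Gamma}{\Gamma,\Lambda}\qquad
\ru{sub}\ \frac{\Gamma}{\Gamma\sigma}
\end{gather*}
In $(\forall)$, the variable $z$ is not free in the conclusion. In \ru{case}, the \emph{active variable} $y$ is free in $\Gamma$. In \ru{rep}, $\lambda$ is a negated equation. In \ru{sub}, $\sigma$ substitutes terms for finitely many variables. In \ru{eq}, the equation $t=u$ is an instance of one of
\begin{gather*}
x=x,\qquad x+0=x,\qquad x+s(y)=s(x+y),\\
x\cdot0=0,\qquad x\cdot s(y)=x\cdot y+x,\qquad x+y=y+x.
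\end{gather*}
Up to presentation, this is the calculus $\mathsf{SQ}$ of \cite{BSS25} with two additions. One is the rule \ru{sub}, which is also part of the systems in \cite{Sim17,Das20}. The other is commutativity of addition, which can be traded for atomic cuts (Remark~\ref{comm}).

\begin{definition}
A \emph{preproof} is a finite rooted directed graph whose nodes are labelled by sequents. Every node is reachable from the root. It is either an initial sequent or the conclusion of a specified inference, with one edge leading to each premiss.

Let $x$ be free in the conclusion and $y$ free in the premiss of an edge. Then $y$ \emph{continues} $x$ if the rule is \ru{sub} and $\sigma(y)=x$, or if the rule is any other and $y=x$. This step \emph{progresses} if the edge leads to the right premiss of \ru{case} and $x$ is the active variable. A \emph{trace} along a path is a sequence of variables, one for each node, each of which continues the previous one.

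A preproof is a \emph{cyclic proof} if every infinite path has a tail with a trace that progresses infinitely often. It is \emph{simple} if these traces can be chosen of the form $y,y,y,\dots$
\end{definition}

The condition defining simple proofs is the one used in \cite{LW25}. All the proofs that we construct are simple, while our upper bounds hold for arbitrary cyclic proofs.

Call an occurrence of a term in a formula $\phi$ \emph{free} if it contains no bound variable. Replacing the maximal free occurrences, from left to right, by variables $z_1,\dots,z_k$ gives the \emph{pattern} $\psi$ of $\phi$. Thus $\phi=\psi(t_1,\dots,t_k)$, and we call the $t_i$ the \emph{arguments} of $\phi$. Substitution for free variables changes the arguments and preserves the pattern. Inspection of the rules gives the subformula property: in a cut-free proof, every formula is a negated equation or has the pattern of a subformula of the end-sequent.

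A \emph{cut class} is a set $C$ of formulas that is closed under duals and in which membership depends only on the pattern. Examples are $\emptyset$, the literals, and $\Sigma_n\cup\Pi_n$. A \emph{$C$-proof} is a cyclic proof whose cut formulas belong to $C$.

\section{Semivaluations}\label{semival}

A structure $M$ is \emph{basic} if it satisfies the six equations above, $s$ is injective, and $0$ is not a successor. A class $\cP$ of relations on $M$ is \emph{positively closed} if it contains equality and is closed under $\wedge$, $\vee$, $\exists$ and substitution of terms with parameters from $M$. It satisfies \emph{descent} if, for every non-empty set $A\subseteq M$ in $\cP$,
\[
\forall y\,\bigl(s(y)\in A\to y\in A\bigr)\quad\text{implies}\quad 0\in A.
\]

\begin{lemma}\label{descent}
Let $M$ be basic and let $\cP$ be positively closed.
\begin{enumerate}
\item Suppose $\cP$ satisfies descent. Then $M\vDash\IS1$, and $\cP$ contains all $\Sigma_1$-definable relations. The sets in $\cP$ satisfy induction, and the non-empty ones have least elements.
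\item Suppose $M\vDash\PA^-$. If all sets in $\cP$ satisfy induction, or all non-empty ones have least elements, then $\cP$ satisfies descent.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Descent for singletons shows that every non-zero element is a successor. By commutativity, $M$ satisfies $0+x=x$ and $x+s(y)=s(x)+y$. Let $A\in\cP$ contain $0$ and be closed under $s$, and let $a\in M$. The set
\[\{y:\exists x\,(x\in A\wedge x+y=a)\}\]
contains $a$ and is closed under predecessors. Hence it contains $0$, that is, $a\in A$. This proves induction for $\cP$.

The usual inductions on equations now show that $M$ is a commutative semiring with unit $s(0)$. Induction on $y$ gives $\exists z\,(z+x=y\vee z+y=x)$. Descent for the set $\{y:a+y=b+y\}$ gives cancellation for addition. Since $0$ is the only non-successor, the axioms of $\PA^-$ follow. In particular, $x\neq y$ is equivalent to $x<y\vee y<x$, so $\cP$ contains all existentially definable relations. By Proposition~\ref{kaye}, $M\vDash\IS1$ and $\cP$ contains all $\Sigma_1$-definable relations.

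If a non-empty $A\in\cP$ had no least element, descent for $\{y:\exists x\leq y\;x\in A\}$ would give $0\in A$, a contradiction.

2. Let $A\in\cP$ be closed under predecessors and let $a\in A$. A least element of $A$ must be $0$. If induction is assumed instead, apply it to
\[\{x: a<x\vee\exists y\,(x+y=a\wedge y\in A)\}.\]
This set then contains $a$, whence $0\in A$.
\end{proof}

An \emph{$M$-sentence} is a sentence with parameters from $M$. Two $M$-sentences are \emph{similar} if they have the same pattern and their corresponding arguments have equal values. Given a set $F$ of $M$-sentences and a formula $\chi(\vec x)$, we write $[\chi]$ for the relation $\{\vec a:\chi(\vec a)\in F\}$. The \emph{positive relations} of $(M,F)$ form the least positively closed class that contains all $[\chi]$.

\begin{definition}
A \emph{$C$-semivaluation} is a pair $(M,F)$, where $M$ is basic and $F$ is a set of $M$-sentences closed under similarity, such that the following conditions hold. The members of $F$ are called \emph{marked}.
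\begin{itemize}
\item[(V1)] $t\neq u$ is marked iff $M\vDash t=u$. If $t=u$ is marked, then $M\vDash t\neq u$.
\item[(V2)] If $\alpha\vee\beta$ is marked, so are $\alpha$ and $\beta$. If $\alpha\wedge\beta$ is marked, so is at least one of $\alpha,\beta$.
\item[(V3)] If $\exists y\,\alpha(y)$ is marked, so is $\alpha(a)$ for every $a\in M$. If $\forall y\,\alpha(y)$ is marked, so is $\alpha(a)$ for some $a\in M$.
\item[(V4)] If the pattern of $\alpha$ is in $C$, then $\alpha$ or $\ol\alpha$ is marked.
\item[(V5)] The positive relations satisfy descent.
\end{itemize}
The semivaluation \emph{marks} a sequent $\Gamma$ if, under some assignment in $M$, all formulas of $\Gamma$ are marked.
\end{definition}

By induction on formulas, every marked sentence is false in $M$. A false sentence need not be marked.

\begin{theorem}\label{sound}
If $\Gamma$ has a $C$-proof, then no $C$-semivaluation marks $\Gamma$.
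\end{theorem}

Although $M$ may be non-standard, least elements of positive sets suffice to justify the trace condition. The proof uses the size-change graphs of \cite{LJB01}.

\begin{proof}
Suppose $(M,F)$ marks the end-sequent of a $C$-proof. A \emph{configuration} is a pair $c=(v,a)$, where $v$ is a node and $a$ is an assignment to its free variables under which all its formulas are marked. We write $c(x)$ for $a(x)$. There is a configuration at the root.

The \emph{summary} $g$ of a non-empty finite path consists of its two endpoints and two relations. We put $x\geq_g y$ if some trace along the path leads from $x$ to $y$, and $x>_g y$ if some such trace progresses at least once. There are finitely many summaries. Concatenation of paths induces an associative partial product on them. We need two facts about \emph{idempotents}, that is, summaries $e$ with $ee=e$.
\begin{itemize}
\item[(a)] For each idempotent $e$ there is a variable $x$ with $x>_e x$. Indeed, repeat a cycle with summary $e$ forever, and take a trace that progresses infinitely often. Some variable $x$ occurs on this trace at the end of infinitely many rounds. Hence $x>_{e^k}x$ for some $k$, and $e^k=e$.
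\item[(b)] For each infinite composable sequence $g_0,g_1,\dots$ there are $1\leq i<j$ such that $g_i\cdots g_{j-1}$ is idempotent. This follows from Ramsey's theorem, by colouring each pair $i<j$ with this product.
\end{itemize}

For configurations $c,c'$ at the endpoints of $g$, write $c\xrightarrow{g}c'$ if
\[
x\geq_g y\ \Rightarrow\ c(x)\geq c'(y)\qquad\text{and}\qquad x>_g y\ \Rightarrow\ c(x)>c'(y)
\]
for all $x,y$. Clearly, $c\xrightarrow{g}c'\xrightarrow{h}c''$ implies $c\xrightarrow{gh}c''$.

Every configuration $c$ has a successor $c\xrightarrow{g}c'$, where $g$ is the summary of a single edge. Indeed, by (V1) its node is not an initial sequent. At \ru{sub}, compose the assignment with $\sigma$. At \ru{case}, go left if the active variable has value $0$, and otherwise go right and decrease that value by one. In both cases the premiss is marked because $F$ is closed under similarity. At the other rules, keep the old values and use (V1)--(V4) to choose a premiss and, for $(\forall)$, a value for $z$. Other new variables receive arbitrary values.

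Let $I(c)$ be the set of idempotents $e$ such that $c\xrightarrow{g}d\xrightarrow{e}d'$ for some $g,d,d'$. It is non-empty by (b), and $c\xrightarrow{g}c'$ implies $I(c')\subseteq I(c)$. Choose $c_0$ so that $I=I(c_0)$ is minimal under inclusion. Then $I(c)=I$ whenever $c_0\xrightarrow{g}c$.

The relation $fe=f$ is a preorder on the finite set $I$. Choose $e\in I$ minimal in this preorder, so that
\begin{equation}\label{minimal}
f\in I\ \text{ and }\ fe=f\quad\text{imply}\quad ef=e.
\end{equation}
Fix $x$ with $x>_e x$, and let $P=\{y:x\geq_e y\}$. For a configuration $c$ at the node of $e$, put $\mu(c)=\max_{y\in P}c(y)$.

Since $e\in I(c_i)$ at every stage, we can successively choose
\[
c_i\xrightarrow{g_i}d_i\xrightarrow{e}c_{i+1}\qquad(i=0,1,\dots).
\]
We do so with $\mu(c_{i+1})$ least among the values $\mu(c)$ with $d_i\xrightarrow{e}c$. This is possible by Lemma~\ref{descent}, because the set
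\[\{m:\ \text{there is a configuration $c$ with } d_i\xrightarrow{e}c\text{ and }\mu(c)\leq m\}\]
is positive.

By (b), there are $1\leq i<j$ such that $f=g_ie\cdots g_{j-1}e$ is idempotent. We have $c_i\xrightarrow{f}c_j$, so $f\in I$. Also $fe=f$, so $ef=e$ by \eqref{minimal}. Consequently $d_{i-1}\xrightarrow{e}c_j$, and therefore $\mu(c_i)\leq\mu(c_j)$.

On the other hand, $x\geq_{ef}x$, so there is $z\in P$ with $z\geq_f x$. For every $y\in P$ we have $x>_e x\geq_e y$, hence $x>_e y$, hence $z>_{fe}y$. As $fe=f$, this gives $c_j(y)<c_i(z)\leq\mu(c_i)$. Thus $\mu(c_j)<\mu(c_i)$, a contradiction.
\end{proof}

\section{From unprovable sequents to semivaluations}\label{complete}

This section establishes the converse of Theorem~\ref{sound}.

\begin{theorem}\label{compl}
If $\Gamma$ has no simple $C$-proof, then some countable $C$-semivaluation marks $\Gamma$.
\end{theorem}

Fix $C$ and add countably many constants to the language. Closed terms and sentences may now contain these constants. A \emph{derivation} is defined in the same way as a simple $C$-proof, except that it may also have \emph{open leaves} labelled by arbitrary sequents.

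\begin{lemma}\label{operations}
The following operations turn derivations into derivations:
\begin{enumerate}
\item adding a fixed finite set of sentences to every sequent;
\item replacing constants throughout by closed terms;
\item replacing constants throughout by new variables.
\end{enumerate}
In the third case, the new variables are fixed by every application of \ru{sub}.
\end{lemma}

\begin{proof}
Sentences are unaffected by \ru{sub}, by \ru{case} and by the side condition of $(\forall)$. The same is true of a variable that occurs nowhere in the derivation or its substitutions. So all inferences remain correct. The patterns of cut formulas do not change, and all traces persist.
\end{proof}

A \emph{goal} is a finite set $\Theta$ of formulas. A set of formulas \emph{meets} $\Theta$ if it includes $\Theta\sigma$ for some substitution $\sigma$. For a finite set $\Xi$ of sentences and a finite set $\cG$ of goals, we write $\Xi\rhd\cG$ if there is a derivation of $\Xi$ in which every open leaf meets a goal from $\cG$.

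For example, $\emptyset\rhd\{\{p(\vec w)\neq q(\vec w)\}\}$ says that there is a derivation that produces a solution of $p=q$ at each open leaf. Such a derivation can take the place of a cut on $\exists\vec w\,(p=q)$. The next lemma joins derivations of this kind into a loop.

\begin{lemma}\label{loop}
Let $\Theta_1(y,\vec z),\dots,\Theta_k(y,\vec z)$ be goals, each with $y$ free and with no free variables other than those displayed. Let $b,\vec c$ be distinct constants that do not occur in $\Xi$, $\cG$ or these goals. Suppose that, for every $i$,
\begin{align}
\Xi,\Theta_i(0,\vec c)\ &\rhd\ \cG,\label{base}\\
\Xi,\Theta_i(s(b),\vec c)\ &\rhd\ \cG\cup\{\Theta_1(b,\vec z),\dots,\Theta_k(b,\vec z)\}.\label{step}
\end{align}
If $\Xi$ meets one of the goals $\Theta_i(y,\vec z)$, then $\Xi\rhd\cG$.
\end{lemma}

\begin{proof}
Take derivations for \eqref{base} and \eqref{step}, and add $\Xi,b\neq b$ to every sequent of the latter. We may assume that $y,\vec z$ occur in none of these derivations. Replace $b,\vec c$ by $y,\vec z$, and call the results $D_i^0$ and $D_i^1$. An open leaf that met a goal from $\cG$ still does so. Every other open leaf $\Lambda$ lies in some $D^1_i$ and includes $\Xi,\Theta_j(y,\vec u)$ for some $j$ and some terms $\vec u$.

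Introduce nodes $N_1,\dots,N_k$ and connect them as follows, treating every such leaf $\Lambda$ in the way shown:
\[
\AXC{$\vdots\ D^0_i$}
\noLine
\UIC{$\Xi,\Theta_i(0,\vec z)$}
\AXC{$N_j\colon\ \Xi,\Theta_j(y,\vec z)$}
\RightLabel{\ru{sub}}
\UIC{$\Xi,\Theta_j(y,\vec u)$}
\RightLabel{\ru{weak}}
\UIC{$\Lambda$}
\noLine
\UIC{$\vdots\ D^1_i$}
\noLine
\UIC{$\Xi,\Theta_i(s(y),\vec z),y\neq y$}
\RightLabel{\ru{eq}}
\UIC{$\Xi,\Theta_i(s(y),\vec z)$}
\RightLabel{\ru{case}}
\BIC{$N_i\colon\ \Xi,\Theta_i(y,\vec z)$}
\DisplayProof
\]
Here $y$ is active in \ru{case}, and the displayed substitution sends $\vec z$ to $\vec u$ and fixes $y$. Since $\Xi$ meets some $\Theta_i$, it follows from $N_i$ by one application of \ru{sub}. We take this as the root and discard unreachable nodes.

Consider an infinite path. If it eventually stays inside one $D^0_i$ or $D^1_i$, it has a trace of the required kind. Otherwise it visits the nodes $N_i$ infinitely often. It then never enters any $D_i^0$, from which there is no return. From the first visit on, $y$ is free in every sequent and is fixed by every substitution. So $y,y,\dots$ is a trace, and it progresses after each visit.
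\end{proof}

\begin{proposition}\label{existence}
Suppose $\Xi\rhd\cG$ fails. Then there are a countable $C$-semivaluation $(M,F)$ and an interpretation of the constants in $M$ under which all of $\Xi$ is marked. Moreover, if $\{p\neq q\}\in\cG$, then the equation $p=q$ has no solution in $M$.
\end{proposition}

\begin{proof}
Call a pair $(\Xi',\cG')$ \emph{consistent} if $\Xi'\rhd\cG'$ fails. Starting from $(\Xi,\cG)$, we construct an increasing sequence of consistent pairs $(\Xi_m,\cG_m)$. There are countably many tasks, of the following three kinds. We attend to each of them infinitely often.
\begin{itemize}
\item[(T1)] The task is given by an application of $(\wedge)$, $(\vee)$, $(\exists)$, \ru{eq}, \ru{rep}, \ru{pred} or a $C$-cut, whose displayed formulas are sentences. If the formulas displayed in its conclusion belong to $\Xi_m$, apply the rule with $\Gamma=\Xi_m$. At least one premiss forms a consistent pair with $\cG_m$, and we pass to that pair.
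\item[(T2)] The task is given by a sentence $\forall y\,\phi(y)$. If it belongs to $\Xi_m$, add $\phi(c)$ for a new constant $c$. Consistency is preserved, since in a derivation we could replace $c$ by a new variable and apply $(\forall)$.
\item[(T3)] The task is given by goals $\Theta_1,\dots,\Theta_k$ as in Lemma~\ref{loop}. If $\Xi_m$ meets one of them, choose new constants $b,\vec c$. By that lemma, one of the pairs in \eqref{base} and \eqref{step}, formed with $\Xi_m$ and $\cG_m$, is consistent. We pass to that pair.
\end{itemize}
Let $(\Xi_\omega,\cG_\omega)$ be the union. By consistency, $\Xi_\omega$ includes no initial sequent and meets no goal from $\cG_\omega$.

For closed terms, put $t\sim u$ if the sentence $t\neq u$ belongs to $\Xi_\omega$. By (T1) for \ru{eq} and \ru{rep}, this is a congruence. Let $M$ be the quotient of the closed terms by $\sim$. It is basic, by \ru{eq}, \ru{pred} and \ru{ax_s}. Let $F$ consist of the $M$-sentences similar to members of $\Xi_\omega$. Then (V1) follows from the definition of $M$ and from \ru{ax_a}. Every element of $M$ is the value of a closed term, so (V2)--(V4) follow from (T1) and (T2). The assertions about $\Xi$ and $\cG$ are immediate.

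It remains to check (V5). A non-empty positive set $A$ is defined by a finite disjunction of formulas
\[\exists\vec z\,\bigl([\chi_1]\wedge\dots\wedge[\chi_r]\bigr),\]
in which parameters are named by closed terms. Replace each $[\chi_l]$, where $\chi_l$ has pattern $\psi$ and arguments $t_1,\dots,t_h$, by the formulas
\[\psi(w_1,\dots,w_h),\quad w_1\neq t_1,\quad\dots,\quad w_h\neq t_h\]
with new variables $w_1,\dots,w_h$. Adding $y\neq y$ and enlarging $\vec z$, we obtain one goal $\Theta_i(y,\vec z)$ for each disjunct. By the definitions of $M$ and $F$, the value of a closed term $t$ lies in $A$ iff $\Xi_\omega$ meets some $\Theta_i(t,\vec z)$.

As $A$ is non-empty, (T3) acts on these goals at some stage. If it chooses a pair from \eqref{base}, then $0\in A$. If it chooses a pair from \eqref{step}, then $s(b)\in A$, while $b\notin A$ because all the goals $\Theta_j(b,\vec z)$ belong to $\cG_\omega$. In either case $A$ satisfies descent.
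\end{proof}

\begin{proof}[Proof of Theorem~\ref{compl}]
Obtain $\Xi$ from $\Gamma$ by replacing its free variables with distinct constants. If $\Xi\rhd\emptyset$, we could replace all constants in the derivation by new variables and apply \ru{sub} to get a simple $C$-proof of $\Gamma$. Hence Proposition~\ref{existence} applies to $(\Xi,\emptyset)$.
\end{proof}

\section{Cut elimination and fragments of arithmetic}\label{elim}

\begin{theorem}\label{cutelim}
Suppose $\Gamma$ has a cyclic proof whose cut formulas are bounded, or $\IS1\vdash\bigvee\Gamma$. Then $\Gamma$ has a simple cut-free cyclic proof.
\end{theorem}

\begin{proof}
Otherwise, by Theorem~\ref{compl}, some $\emptyset$-semivaluation $(M,F)$ marks $\Gamma$. Then $\bigvee\Gamma$ is false in $M$ under some assignment, and $M\vDash\IS1$ by Lemma~\ref{descent}. This excludes the second assumption.

Let $F'$ be $F$ together with all false bounded $M$-sentences. It satisfies (V1)--(V4) for $C=\Delta_0$. If $\chi$ is bounded, the new relation $[\chi]$ is defined by $\ol\chi$, so it is positive in $(M,F)$ by Lemma~\ref{descent}. For other $\chi$, the relation $[\chi]$ is unchanged. Hence there are no new positive relations, and $(M,F')$ is a $\Delta_0$-semivaluation marking $\Gamma$. By Theorem~\ref{sound}, this excludes the first assumption.
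\end{proof}

We say that a cyclic proof has \emph{rank $0$} if it is cut-free. For $n\geq1$, it has \emph{rank $n$} if all its cut formulas lie in $\Sigma_n\cup\Pi_n$.

\begin{theorem}\label{rank}
Let $n\geq0$.
\begin{enumerate}
\item If $\IS{n+1}\vdash\bigvee\Gamma$, then $\Gamma$ has a simple cyclic proof of rank $n$.
\item If $\Gamma$ consists of $\Pi_{n+3}$ formulas and has a cyclic proof of rank $n$, then $\IS{n+1}\vdash\bigvee\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. For $n=0$ this is part of Theorem~\ref{cutelim}. Let $n\geq1$, and let $(M,F)$ be a $(\Sigma_n\cup\Pi_n)$-semivaluation. Since marked sentences are false, (V4) shows that a $\Pi_n$ formula $\beta$ defines the relation $[\ol\beta]$. Hence all $\Sigma_{n+1}$-definable relations are positive, and $M\vDash\IS{n+1}$ by Lemma~\ref{descent}. So $\Gamma$ is not marked, and Theorem~\ref{compl} applies.

2. Suppose that $M\vDash\IS{n+1}$ and that all formulas of $\Gamma$ are false in $M$ under some assignment. After substituting the assigned values, each of them has the form
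\[\forall x_1\dots\forall x_k\,\exists y_1\dots\exists y_l\;\beta(\vec x,\vec y),\qquad \beta\in\Pi_{n+1}.\]
For each of these sentences, fix $\vec a$ such that $\exists\vec y\,\beta(\vec a,\vec y)$ is false. Let $F$ be the closure under similarity of the following false sentences:
\begin{itemize}
\item all false $\Pi_{n+1}$ $M$-sentences;
\item $\forall x_{i+1}\dots\forall x_k\,\exists\vec y\;\beta(a_1,\dots,a_i,x_{i+1},\dots,x_k,\vec y)$, for $0\leq i\leq k$;
\item $\exists y_{j+1}\dots\exists y_l\;\beta(\vec a,b_1,\dots,b_j,y_{j+1},\dots,y_l)$, for $0\leq j\leq l$ and arbitrary $b_1,\dots,b_j\in M$.
\end{itemize}
Conditions (V1)--(V4) hold for $C=\Sigma_n\cup\Pi_n$.

For a fixed formula $\chi$, the first item contributes a $\Sigma_{n+1}$-definable set to $[\chi]$. The other two contribute finitely many sets of the form $\{\vec z:\exists\vec b\,\bigwedge_h t_h(\vec z)=u_h(\vec b)\}$, where the terms may contain parameters. So every positive relation is $\Sigma_{n+1}$-definable with parameters, and (V5) holds by Lemma~\ref{descent}. This semivaluation marks $\Gamma$, contrary to Theorem~\ref{sound}.
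\end{proof}

By \cite[Theorem~1]{BSS25}, it follows that every sequent provable in $\mathsf S_n$ has a cyclic proof of rank $n$. In particular, every sequent provable in $\mathsf S_0$ has a cut-free one. Since $\IS{n+1}$ is $\Pi_{n+3}$-axiomatizable, it is axiomatized by the $\Pi_{n+3}$ sentences that have proofs of rank $n$.

The hierarchy of ranks is strict. The $\Pi_1$ sentence $\mathrm{Con}(\IS{n+1})$ is provable in $\IS{n+2}$, so it has a proof of rank $n+1$. By G\"odel's theorem it has none of rank $n$. Thus Theorem~\ref{cutelim} does not extend to $\Sigma_1$ cuts.

Combining the case $n=0$ with the subformula property, we obtain the statement about infinite descent.

\begin{corollary}
$\IS1$ proves that an equation $p=q$ has no solutions iff the sequent $p\neq q$ has a cyclic proof that consists only of negated equations and uses only \ru{ax_s}, \ru{eq}, \ru{rep}, \ru{pred}, \ru{case}, \ru{weak} and \ru{sub}.
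\end{corollary}

The restriction on $\Gamma$ in the second part of Theorem~\ref{rank} is optimal.

\begin{proposition}
For every $n$, there is a sequent $\Gamma$ of $\Sigma_{n+3}$ sentences that has a proof of rank $n$, although $\IS{n+1}\nvdash\bigvee\Gamma$.
\end{proposition}

\begin{proof}
The theory $\IS{n+1}$ is not closed under the $\Pi_{n+2}$ induction rule \cite{Bek97}. Absorbing the parameters into the universal prefix, we get a formula $\phi(x)=\forall\vec u\,\exists\vec v\,\theta(x,\vec u,\vec v)$, with $\theta\in\Pi_n$ and no other free variables, whose induction axiom is unprovable in $\IS{n+1}$. Let $\nu(x,\vec u,\vec u',\vec v')$ be a $\Sigma_{n+1}$ formula logically equivalent to
\[\exists\vec v\,\theta(x,\vec u,\vec v)\ \wedge\ \ol\theta(s(x),\vec u',\vec v').\]
The disjunction of the sequent
\[\Gamma=\{\ \ol{\phi(0)},\quad \exists x\,\exists\vec u'\,\forall\vec u\,\forall\vec v'\,\nu,\quad \forall x\,\phi(x)\ \}\]
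is logically equivalent to that induction axiom.

Suppose $\Gamma$ has no proof of rank $n$, and take a semivaluation given by Theorem~\ref{compl}. As we have seen, its $\Sigma_{n+1}$-definable relations are positive. Hence so is
\[A=\{x:\exists\vec u,\vec u',\vec v'\ \bigl([\nu]\wedge\ol\theta(s(x),\vec u',\vec v')\bigr)\}.\]
If $\phi(s(x))$ is false, choose a counterexample $\vec u'$ to it. By (V3), there are $\vec u,\vec v'$ for which $\nu$ is marked, so $x\in A$. If $x\in A$, the falsity of $\nu$ shows that $\phi(x)$ is false. Therefore $A$ is closed under predecessors. It is non-empty, because $\phi(0)$ is true and $\forall x\,\phi(x)$ is false. So $0\in A$, and $\phi(0)$ is false, a contradiction.
\end{proof}

\begin{remark}\label{comm}
If commutativity is omitted from \ru{eq}, Theorems~\ref{cutelim} and~\ref{rank} remain true with cuts on literals allowed at rank $0$. In Section~\ref{complete}, commutativity is used only to verify that it holds in $M$. If $C$ contains the literals, then inequality is a positive relation. Descent for the sets $\{y:t(y)\neq u(y)\}$ is induction for equations, and this proves commutativity in the usual way.
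\end{remark}

\section{Herbrand forms}\label{herb}

Every induction axiom has a cut-free cyclic proof, as the example in \cite[Section~3]{BSS25} shows. So the cut-free provable sentences are not contained in any $\IS n$. We now describe them at all levels of complexity.

Let $\phi=Q_1x_1\dots Q_kx_k\,\theta$ be a sentence with $\theta$ quantifier-free. We call a position $i$ universal or existential according to $Q_i$. For each universal $i$, take a new function symbol $f_i$ whose arguments are the existential variables preceding $x_i$. The \emph{Herbrand form} $\phi^H$ is obtained by deleting the universal quantifiers and replacing each universal $x_i$ by the corresponding $f_i$-term. Let $\mathit{I\exists}(\vec f)$ be $\PA^-$ with induction for existential formulas of the extended language.

\begin{theorem}\label{herbrand}
The sentence $\phi$ has a cut-free cyclic proof iff $\mathit{I\exists}(\vec f)\vdash\phi^H$.
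\end{theorem}

\begin{proof}
Write $\phi_j(x_1,\dots,x_j)$ for $Q_{j+1}x_{j+1}\dots Q_kx_k\,\theta$.

Suppose $\phi^H$ fails in a model $(M,\vec f)$ of $\mathit{I\exists}(\vec f)$. Mark all false quantifier-free $M$-sentences. Mark also every $\phi_j(a_1,\dots,a_j)$ in which each universal $a_i$ is the value of $f_i$ at the preceding existential entries. Close under similarity. Conditions (V1)--(V3) hold, since the marked instances of $\phi_k=\theta$ are false. All positive relations are existentially definable in $(M,\vec f)$, so (V5) holds by Lemma~\ref{descent}. As $\phi=\phi_0$ is marked, it has no cut-free proof.

Conversely, suppose $\phi$ has no cut-free proof. Let $(M,F)$ be a countable $\emptyset$-semivaluation marking it. We construct the functions $f_i$ by finite approximations, following the method of Paris and Wilkie \cite{PW85}.

A \emph{play} is a tuple $\vec a\in M^k$ such that $\phi_j(a_1,\dots,a_j)$ is marked for all $j\leq k$. A \emph{condition} is a finite set of plays such that any two of them that agree at all existential positions before a universal position $i$ also agree at $i$. A condition assigns finitely many values to each $f_i$. We can extend a condition $p$ in two ways.

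First, we can add a play with prescribed existential entries. We define it from left to right. At existential positions, (V3) keeps the sentence marked. At a universal position $i$, suppose some play in $p$ has the same preceding existential entries. Then it has the same entries at all preceding positions, and we copy its $i$-th entry. If there is no such play, we choose the entry by (V3).

Second, consider an existential formula $A(m)$ of the extended language with parameters from $M$. Write it in the form
\[\exists\vec w\,\Bigl(\delta(m,\vec w)\wedge\bigwedge_{l=1}^{r}f_{i_l}(\vec w_l)=w'_l\Bigr),\]
where $\delta$ is quantifier-free and arithmetical, and $\vec w_l,w'_l$ are among $\vec w$. A condition \emph{forces} $A(m)$ if, for some $\vec w$ satisfying $\delta$, it assigns all the $r$ displayed values. Let $S$ be the set of $m$ such that some extension of $p$ forces $A(m)$. It suffices to consider extensions by at most $r$ plays. Being a play is a positive relation, and the remaining requirements are quantifier-free arithmetical conditions. So $S$ is positive by Lemma~\ref{descent}. If it is non-empty, it has a least element $m$, and we extend $p$ to force $A(m)$.

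Take a chain of conditions that treats all the countably many tuples and formulas. Its union defines total functions $\vec f$. The sentence $\phi^H$ fails in $(M,\vec f)$, because $\theta$ is false on every play. For each existential formula $A$, the set it defines in $(M,\vec f)$ is included in the corresponding set $S$, and it contains $\min S$ if $S\neq\emptyset$. Thus every non-empty existentially definable set has a least element. By the two parts of Lemma~\ref{descent}, $(M,\vec f)\vDash\mathit{I\exists}(\vec f)$.
\end{proof}

\begin{remark}
Theorems~\ref{sound} and~\ref{compl} hold, with the same proofs, if a free function symbol $g$ is added to the language. Theorem~\ref{cutelim} does not. Consider the pigeonhole principle
\[\exists y\leq x\;\bigl(x\leq g(y)\bigr)\ \vee\ \exists y\leq x\,\exists z\leq x\;\bigl(y\neq z\wedge g(y)=g(z)\bigr).\]
It is provable in $\IS1(g)$, so it has a cyclic proof with bounded cuts, by the argument for Theorem~\ref{rank}. By \cite{PW85}, it fails at some $x=a$ in a model of $\mathit{I\exists}(g)$. In that model, mark the false literals and the false instances of subformulas of the principle with $x=a$, and close under similarity. Each resulting relation $[\chi]$ is existentially definable, so we get an $\emptyset$-semivaluation. Hence the principle has no cut-free cyclic proof.
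\end{remark}

\section{Lengths of cut-free proofs}\label{lengths}

Cut elimination for ordinary first-order proofs has non-elementary cost \cite{Sta79}. A cyclic proof can avoid this cost, because it can contain one fixed argument for the soundness of a whole theory. The use of a reflection principle for polynomial simulation goes back to Cook \cite{Coo75}. We measure a cyclic proof by the size of its labelled graph.

\begin{theorem}\label{poly}
There is a polynomial-time algorithm that transforms any proof in $\EA$ of a sentence $\forall\vec x\,(p\neq q)$ into a simple cut-free cyclic proof of that sentence.
\end{theorem}

The given proof may be in any usual Hilbert or Gentzen calculus, with unrestricted cuts. Before proving the theorem, we show how to apply a fixed stock of lemmas without cuts.

Fix a finite list of $\Sigma_1$ formulas $R$, including equality. Proposition~\ref{kaye} gives each of them an equivalent $\exists\vec w\,(p_R=q_R)$. For equality we take the equation itself. For closed terms $\vec t,\vec u$, we call the sentence $p_R(\vec t,\vec u)\neq q_R(\vec t,\vec u)$ a \emph{record} of $R(\vec t)$.

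Fix also a finite set of \emph{clauses}. These are theorems of $\IS1$ of the forms
\[A_1\wedge\dots\wedge A_r\to\exists\vec y\,B\qquad\text{and}\qquad A_1\wedge\dots\wedge A_r\to\bot,\]
where $r\geq0$, and $A_j$ and $B$ are substitution instances of formulas from the list.

A \emph{chain} is a sequence $\Xi_0\subseteq\dots\subseteq\Xi_N$ of finite sets of sentences with two properties. To obtain $\Xi_{m+1}$, one takes a closed instance of a clause whose premisses are recorded in $\Xi_m$, and adds a record of $B$ with new constants for $\vec y$ and $\vec w$. The last set $\Xi_N$ records the premisses of an instance of a clause with conclusion $\bot$.

\begin{lemma}\label{chain}
From a chain one can compute in polynomial time a simple cut-free cyclic proof of $\Xi_0$, with its constants replaced by distinct variables.
\end{lemma}

\begin{proof}
Given a clause, replace its free variables by constants. Let $\Xi$ consist of records of its premisses, with new constants as witnesses. If the conclusion is $\exists\vec y\,R(\vec t)$, let $\cG$ consist of the single goal $\{p_R(\vec t,\vec w)\neq q_R(\vec t,\vec w)\}$, whose free variables are among $\vec y,\vec w$. If the conclusion is $\bot$, let $\cG=\emptyset$. Then $\Xi\rhd\cG$ for $C=\emptyset$. Otherwise, Proposition~\ref{existence} and Lemma~\ref{descent} would give a model of $\IS1$ in which the clause fails. Fix one such derivation for each clause.

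For each $m\leq N$, take the derivation for the clause used at $\Xi_m$. Substitute the appropriate closed terms for its constants, and add $\Xi_m$ to every sequent. Its root is now $\Xi_m$. Replace all constants, uniformly in $m$, by new variables. By Lemma~\ref{operations}, we obtain derivations $D_0,\dots,D_N$, and $D_N$ has no open leaves.

For $m<N$, every open leaf of $D_m$ includes $\Xi_m$ and an instance of the goal. So it follows from the root of $D_{m+1}$ by \ru{sub} and \ru{weak}, where the substitution acts only on the variables introduced at this step of the chain. Adding these inferences creates no new cycles. The resulting proof has $O(N+1)$ nodes, each of size polynomial in the size of the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
We describe the clauses and then the chain. Syntactic objects are coded by numbers of linear length. We use dyadic numerals: $\underline0$ is $0$, and $\underline{2m+i}$ is $2\cdot\underline m+i$ for $i\in\{1,2\}$.

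A polynomial-time relation $R$ is computed in polynomial time by a machine with several stacks over $\{1,2\}$. We identify the contents of a stack with a number in dyadic notation. For each state $j$, let $S_j(\vec x,\vec y)$ be the $\Sigma_1$ formula saying that on input $\vec x$ the machine reaches state $j$ with stack contents $\vec y$. Instructions that push $i$, pop $i$, or detect that the first stack is empty give the clauses
\begin{align*}
S_j(\vec x,y,\vec z)&\to S_{j'}(\vec x,2\cdot y+i,\vec z),\\
S_j(\vec x,2\cdot y+i,\vec z)&\to S_{j'}(\vec x,y,\vec z),\\
S_j(\vec x,0,\vec z)&\to S_{j'}(\vec x,0,\vec z),
\end{align*}
and likewise for the other stacks. We add $S_{\mathrm{start}}(\vec x,\vec x,\vec0)$ and $S_{\mathrm{accept}}(\vec x,\vec y)\to R(\vec x)$. By following the computation, we can record any true instance of $R$ at numerals in polynomially many steps.

We do this for the following syntactic relations, using machines whose correctness is provable in $\IS1$:
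\begin{itemize}
\item $\mathrm{Var}(i)$: $i$ codes a variable;
\item $\mathrm{Dist}(i,j)$: $i$ and $j$ code distinct variables;
\item $\mathrm{Sum}(e,e_1,e_2)$: $e$ codes the sum of the terms coded by $e_1$ and $e_2$, and the analogous relations for $0$, $s$ and $\cdot$;
\item $\mathrm{Ref}(d,e_1,e_2)$: $d$ codes a proof in $\EA$ that the terms coded by $e_1$ and $e_2$ never take equal values.
\end{itemize}

Let every number code an assignment with finite support. Let $\Upd(a,i,v,b)$ say that $b$ is the assignment $a$ modified to give the variable coded by $i$ the value $v$. Let $\Val(e,a,v)$ say that the term coded by $e$ has value $v$ under $a$. Both are $\Sigma_1$ formulas. The remaining clauses are
\begin{gather*}
\mathrm{Var}(i)\to\exists b\,\Upd(a,i,v,b),\qquad \Upd(a,i,v,b)\to\Val(i,b,v),\\
\Upd(a,i,v,b)\wedge\mathrm{Dist}(i,j)\wedge\Val(j,a,u)\to\Val(j,b,u),\\
\mathrm{Sum}(e,e_1,e_2)\wedge\Val(e_1,a,v_1)\wedge\Val(e_2,a,v_2)\to\Val(e,a,v_1+v_2),
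\end{gather*}
the analogues of the last clause for $0$, $s$ and $\cdot$, and
\begin{equation}\label{reflection}
\mathrm{Ref}(d,e_1,e_2)\wedge\Val(e_1,a,v_1)\wedge\Val(e_2,a,v_2)\wedge v_1=v_2\to\bot.
\end{equation}
Clause \eqref{reflection} is a theorem of $\IS1$, because $\IS1$ proves formalized $\Sigma_1$-completeness and the consistency of $\EA$ (see \cite{HP93,Bek97}).

Now let $d$ be a proof of $\forall x_1\dots\forall x_k\,(p\neq q)$. Start with $\Xi_0=\{p(\vec c)\neq q(\vec c)\}$, which records the equation $p(\vec c)=q(\vec c)$. Beginning with $a=0$ and updating $k$ times, we obtain a constant $b$ and records of $\Val(\underline{\ulcorner x_i\urcorner},b,c_i)$ for all $i\leq k$. Going through the subterms $t$ of $p$ and $q$ in order of size, we record $\Val(\underline{\ulcorner t\urcorner},b,t(\vec c))$. Finally, we record $\mathrm{Ref}(\underline d,\underline{\ulcorner p\urcorner},\underline{\ulcorner q\urcorner})$, so that \eqref{reflection} applies. The syntactic premisses needed along the way are recorded by the machine clauses.

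This chain is computable in polynomial time. Lemma~\ref{chain} and $k$ applications of $(\forall)$ give the required proof.
\end{proof}

The same argument applies to any extension of Robinson's arithmetic whose proofs are recognized in polynomial time and whose consistency, expressed by means of that algorithm, is provable in $\IS1$.

\section{Conclusion}

We have characterized provability by cyclic proofs with any prescribed class of cut formulas. The cut-free proofs reach all of $\IS1$, and each further level of induction costs one quantifier block in the cut formulas. Several questions remain.

The transformations in Theorems~\ref{cutelim} and~\ref{rank} are computable, since one can search for the proof whose existence they assert. Beyond the case covered by Theorem~\ref{poly}, we give no bounds for them. It would be useful to have an explicit reduction procedure with optimal bounds. We also do not know whether commutativity of addition can be omitted without admitting atomic cuts.

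Finally, Theorems~\ref{sound} and~\ref{compl} separate the proof-theoretic part of the argument from the number-theoretic one. The same separation may help to locate the limits of cut elimination in cyclic systems for arithmetic with inductive definitions.

\end{document}
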